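\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{Theo}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathbb U}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Ww}{\mathcal W}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dl}{\,{\rm d}\ell}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[A.c. spectrum for unitary operators in any dimension]{Absolutely continuous spectrum for unitary operators with any number of channels and in any dimension}
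\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Carmona's formula from one-channel unitary operators to arbitrary ones. We then consider independent decaying perturbations of an arbitrary periodic finite hopping unitary operator on $\ZZ^d$. If their size is square summable in the radial variable, with mild additional conditions for $d\ge2$, the spectrum is almost surely purely absolutely continuous, apart from eigenvalues which accumulate only at finitely many thresholds. The summability condition is optimal in every dimension.
\end{abstract}

\maketitle

\section{Setup and results}

Bourget, Moreno, Sadel and Taarabt \cite{BMST} studied unitary operators in which consecutive shells of a graph are joined by a single channel. They expressed the spectral measure through $2\times2$ transfer matrices, in analogy with Carmona's formula, and derived a criterion for absolutely continuous (a.c.) spectrum. They also showed that the bands of a periodic one-channel scattering zipper stay purely a.c. under random $\ell^2$ perturbations. Quantum walks on $\ZZ^d$ and Chalker--Coddington models are named there as a goal. For Hermitian operators with many channels, a Carmona formula is due to Sadel \cite{Sa}. A matrix version appears in \cite{BST}, where the unitary multi-channel case is mentioned as ongoing work.

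Pure a.c. spectrum for random $\ell^2$ potentials on the half-line was proved by Kiselev, Last and Simon \cite{KLS}. There are versions for periodic CMV matrices \cite{LO} and for Schr\"odinger operators on strips \cite{FHS,GS}. For periodic unitary operators on $\ZZ^d$, Asch, Bourget and Joye \cite{ABJ} exclude singular continuous spectrum for deterministic perturbations which are summable in the radial variable, such as $|x|^{-\alpha}$ with $\alpha>1$. For the Laplacian on $\ZZ^2$, Bourgain \cite{Bo} treated random potentials with $\alpha>1/2$. Results for slower decay, such as \cite{LSZ}, use special properties of the Laplacian.

Here we remove the one-channel restriction. The spectral formula is obtained for every unitary operator. The stability theorem, which is the main result, is obtained for every periodic background in every dimension, at the critical $\ell^2$ rate. It needs no small coupling, no density for the single-site laws, no invertible hopping terms and no condition on band crossings or curvature.

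The paper is organized as follows. The results are stated in the next two subsections and illustrated in Section~\ref{sec-ex}. Section~\ref{sec-car} proves the spectral formula and the optimality statement. Section~\ref{sec-free} contains estimates for the periodic operator, and Section~\ref{sec-pert} proves the stability theorem. Two facts on random matrices are kept for the appendix.

\subsection{Spectral formula and criteria for a.c. spectrum}

Let $U$ be unitary on a Hilbert space, and let $\Pi_0\le\Pi_1\le\dots$ be finite rank orthogonal projections converging strongly to $1$. Fix $f\in{\rm Ran}\,\Pi_0$, with spectral measure $\mu$. Let $\nu$ be the spectral measure of the projection of $f$ onto the closed span of all eigenvectors of $U$ lying in some ${\rm Ran}\,\Pi_N$. For $z\in\UU(1)$ define $\rho_N(z)$ by
\begin{equation}\label{eq-rho}
\frac1{\rho_N(z)}=\min\big\{\|\Pi_N^\perp\psi\|^2:\ \Pi_N(z-U)\psi=0,\ \langle f,\psi\rangle=1\big\},
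\end{equation}
with $\min\emptyset=\infty$. We write $\ell$ for the Haar probability measure on $\UU(1)$.

\begin{Theo}\label{th-1}
\begin{enumerate}[{\rm (i)}]
\item For $h\in C(\UU(1))$ we have $\displaystyle\mu(h)=\nu(h)+\lim_{N\to\infty}\int h\rho_N\dl$.
\item For each $N$ and all but finitely many $z$,
$$\sqrt{\rho_N(z)}=\min\big\{\|\Pi_N^\perp\psi\|+\|\Pi_N^\perp U\psi\|:\ \Pi_N(z-U)\psi=f\big\}.$$
\item Let $I$ be an open arc. If $\liminf_N\int_I\rho_N^p\dl<\infty$ for some $p>1$, then $\mu-\nu$ is a.c. on $I$ with density in $L^p$. If $\liminf_N\int_I\rho_N^{-1}\dl<\infty$, then $I\subset{\rm supp}(\mu-\nu)$.
\end{enumerate}
\end{Theo}

Thus any homogeneous solution bounds $\rho_N$ from below, and any inhomogeneous solution bounds it from above. Minimizing over solutions is the idea of \cite{Sa}.

\subsection{Periodic operators on $\ZZ^d$ with random decaying perturbation}

Let $U$ be a unitary operator on $\ell^2(\ZZ^d;\CC^L)$ which commutes with translations and has finite range $r\ge1$. This means $P_xUP_y=0$ for $|x-y|>r$, where $P_x$ projects onto the site $x$ and $|x|=\max_i|x_i|$. Other periods are included by enlarging $L$. Let $D_x\in\UU(L)$, $x\in\ZZ^d$, be independent random matrices, and set
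$$U_\omega=\Big(\bigoplus_xD_x\Big)U,\qquad V_x=D_x-1,\qquad \Lambda_k=\{x:2^k\le|x|<2^{k+1}\}.$$
By unitarity,
\begin{equation}\label{eq-VV}
V_x^*V_x=V_xV_x^*=-V_x-V_x^*,
\end{equation}
so $\EE\|V_x\|^2\le2L\|\EE V_x\|$. A condition on the mean therefore also controls the variance.

\medskip\noindent{\bf Assumptions.}
\begin{enumerate}
\item[(H1)] If $d=1$: $\sum_x\|\EE V_x\|<\infty$.
\item[(H2)] If $d\ge2$: $\|\EE V_x\|\le2^{-k}\gamma_k$ for $x\in\Lambda_k$, where $\sum_k\gamma_k<\infty$ and $k\gamma_k\to0$. Moreover, $\|V_x\|\le c\,(\log(2+|x|))^{-4}$ almost surely, for some constant $c$.
\end{enumerate}
If $(\gamma_k)$ is non-increasing and summable, then $k\gamma_k\to0$ is automatic.

\begin{Theo}\label{th-2}
There is a finite set $\tau\subset\UU(1)$, depending only on $U$, such that under {\rm (H1)} or {\rm (H2)} the following holds almost surely. The operator $U_\omega$ has no singular continuous spectrum, its eigenvalues can accumulate only at $\tau$, and $\sigma_{ac}(U_\omega)=\sigma_{ac}(U)$.
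\end{Theo}

\begin{Theo}\label{th-3}
Let $d\ge1$, $\gamma_k\ge0$ and $\sum_k\gamma_k=\infty$. Then there are an operator $U$ as above with purely a.c. spectrum, and independent $D_x$ with $\|\EE V_x\|\le2^{-k}\gamma_k$ and $\|V_x\|\le2^{-k/2}$ on $\Lambda_k$, such that $\sigma_{ac}(U_\omega)=\emptyset$ almost surely.
\end{Theo}

\begin{rem}\rm
(i) For non-increasing $(\gamma_k)$, summability is thus necessary and sufficient for Theorem~\ref{th-2} to hold for all $U$. Theorem~\ref{th-3} reduces to a one-dimensional effect which is known for random Verblunsky coefficients \cite[Section~12.7]{Si}.

(ii) An example is $D_x=\exp(ia(|x|)H_x)$, where the $H_x$ are independent, centered, uniformly bounded Hermitian matrices and $a(n)=O(n^{-1/2}(\log n)^{-1/2-\varepsilon})$. For $d\ge2$ such a perturbation need not be Hilbert--Schmidt.

(iii) In contrast to the one-channel case, embedded eigenvalues can occur, because $U_\omega$ may be a direct sum (cf. \cite{GS}).

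(iv) We do not know whether $k\gamma_k\to0$ can be dropped for non-monotone sequences. It is used only in Lemma~\ref{lem-scale}. The logarithmic bound in (H2) has not been optimized.
\end{rem}

\section{Examples}\label{sec-ex}

\subsection{One-channel operators}\label{sub-one}
In the notation of \cite{BMST}, take $U=\Ww^{(u)}\Vv$ and $f=e_{(0,-)}$, and let $\Pi_N$ project onto $\ell^2(\mathbb G_N)\ominus\CC e_{(N,+)}$. This space reduces $\Ww^{(u)}$. With $\Phi=z^{-1}\Vv\Psi$, the equation in \eqref{eq-rho} reads $\Pi_N(\Psi-\Ww^{(u)}\Phi)=0$. It involves only $\Psi|_{\mathbb G_N}$, and it is the system defining the transfer matrix $T_{z,[0,N]}\in\UU(1,1)$. For all but finitely many $z$, the condition $\Psi_{(0,-)}=1$ therefore gives
$$\smat{\Phi_{(N,+)}\\ \Psi_{(N,+)}}=\bar u\,T_{z,[0,N]}\smat{u\\1}.$$
The two entries have equal modulus, so
$$\rho_N(z)=2\,\|T_{z,[0,N]}\smat{u\\1}\|^{-2},\qquad \rho_N(z)^{\pm1}\le\|T_{z,[0,N]}\|^2 .$$
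Hence Theorem~\ref{th-1} contains the formula and the criterion of \cite[Theorems~1 and~2]{BMST}.

\subsection{Quantum walks and network models}
A quantum walk $\mathcal S\widehat{\mathcal C}$ on $\ZZ^d$ is unitarily equivalent to $(\widehat{\mathcal C}\mathcal C^*)(\mathcal C\mathcal S)$. So Theorem~\ref{th-2} applies to random perturbations $\widehat{\mathcal C}$ of any periodic coin operator $\mathcal C$. The Chalker--Coddington model with decaying random phases also has the form $U_\omega$, see \cite[Section~2.2]{ABJ}.

\subsection{Scattering zippers with several channels}
Let $\Ww\Vv$ be a half-line scattering zipper with $p$-periodic blocks $\mathsf W_n,\mathsf V_n\in\UU(2l)$ and boundary condition $u\in\UU(l)$. Let the pairs $(\widehat{\mathsf W}_n,\widehat{\mathsf V}_n)$ of perturbed blocks be independent, with
$$\sum_n\big(\|\EE\widehat{\mathsf W}_n-\mathsf W_n\|+\|\EE\widehat{\mathsf V}_n-\mathsf V_n\|\big)<\infty .$$
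Extend the periodic blocks to $n\in\ZZ$, leave them unperturbed for $n<0$, and put $\widehat{\mathsf W}_0=1\oplus u$. Then
$$\pmat{0&\widehat\Ww\\ \widehat\Vv&0}=\pmat{\widehat\Ww\Ww^*&0\\0&\widehat\Vv\Vv^*}\pmat{0&\Ww\\ \Vv&0}$$
has the form $U_\omega$ and satisfies (H1), with one site consisting of the blocks of one period. The perturbed half-line zipper is a direct summand of its square. It therefore has no singular continuous spectrum, and its eigenvalues have finitely many accumulation points. By the last paragraph of Section~\ref{sec-pert}, its a.c. spectrum is that of the periodic zipper. None of the conditions (A1), (A2), (C3) of \cite{BMST} is needed.

\section{Proof of Theorem~\ref{th-1} and Theorem~\ref{th-3}}\label{sec-car}

\begin{proof}[Proof of Theorem~\ref{th-1}]
Write $\Pi=\Pi_N$, and let $M$ be the restriction of $\Pi U$ to ${\rm Ran}\,\Pi$. The eigenvectors of $M$ with unimodular eigenvalue are exactly the eigenvectors of $U$ in ${\rm Ran}\,\Pi$. Their span reduces $U$ and $M$, and $M$ has spectral radius less than $1$ on its complement. Split $f=f'+f''$ accordingly, and let $z\in\UU(1)\setminus\sigma(M)$.

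The equation in \eqref{eq-rho} says $\Pi\psi=(z-M)^{-1}\Pi U\Pi^\perp\psi$, where $\Pi^\perp\psi$ is arbitrary. By Cauchy--Schwarz,
$$\rho_N(z)=\|\Pi^\perp U^*(\bar z-M^*)^{-1}f\|^2 .$$
Only $f''$ contributes. With $\xi=(1-zM^*)^{-1}f''$ we obtain
\begin{equation}\label{eq-rho2}
\rho_N(z)=\|\xi\|^2-\|\xi-f''\|^2=2\,{\rm Re}\langle f'',(1-\bar zM)^{-1}f''\rangle-\|f''\|^2 .
\end{equation}
Expanding the geometric series gives, for $m\ge0$,
$$\int z^m\rho_N\dl=\langle f,M^mf\rangle-\langle f',U^mf'\rangle\ \longrightarrow\ \int z^m\,{\rm d}(\mu-\nu).$$
This proves (i).

The computation in \eqref{eq-rho2} also gives $\rho_N=\|\Pi^\perp U\psi_0\|^2$ for $\psi_0=(z-M)^{-1}f\in{\rm Ran}\,\Pi$. If $\psi$ is any solution in (ii), then $\phi=\psi-\psi_0$ satisfies $\Pi U\phi=z\Pi\phi$. By unitarity, $\|\Pi^\perp U\phi\|=\|\Pi^\perp\phi\|=\|\Pi^\perp\psi\|$. The triangle inequality yields (ii).

The first claim in (iii) follows from (i) and weak compactness in $L^p$. For the second, use $(\int h\dl)^2\le\int h\rho_N\dl\,\int_I\rho_N^{-1}\dl$ for continuous $0\le h\le1$ supported in $I$.
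\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-3}]
Let $L=2$, and let $U$ shift the two components by $\pm(1,0,\dots,0)$. Take
$$D_x=\pmat{c_x&\alpha_x\\-\bar\alpha_x&c_x},\qquad c_x=\sqrt{1-|\alpha_x|^2},\qquad |\alpha_x|^2=2^{-k-1}\min(\gamma_k,1)\ \text{ on }\Lambda_k,$$
with independent uniform phases and $\alpha_0=0$. The stated bounds hold.

The operator $U_\omega$ is equivalent to a direct sum of quantum walks on lines. Up to finite rank, each of these splits into two half-line walks with coins of the same type and $\sum_n|\alpha_n|^2=\infty$. Finite rank perturbations preserve the a.c. spectrum, so it suffices to treat one half-line walk. By \cite[Section~2.1 and Lemma~5.1]{BMST}, its transfer matrices are $c_n^{-1}\smat{\bar z&\alpha_n\\ \bar\alpha_n&z}$ and the vector $f=e_{(0,-)}$ is cyclic. Section~\ref{sub-one} gives
$$\rho_n(z)=\rho_{n-1}(z)\,\frac{1-|\alpha_n|^2}{|1+\xi_n\alpha_n|^2},$$
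where $\xi_n\in\UU(1)$ depends only on $z,\alpha_0,\dots,\alpha_{n-1}$. The last factor has conditional mean $1$. Its square root has conditional mean $1-\frac14|\alpha_n|^2+O(|\alpha_n|^3)$.

Thus $\rho_n(z)$ is a martingale. By Theorem~\ref{th-1}(i) and bounded convergence, the density $\mu'$ of the a.c. part satisfies $\EE(\mu'(z)\,|\,\alpha_0,\dots,\alpha_n)\le\rho_n(z)$ almost everywhere. Jensen's inequality now gives $\EE\int\sqrt{\mu'}\dl\le\EE\int\sqrt{\rho_n}\dl\to0$.
\end{proof}

\section{Resolvent of the periodic operator}\label{sec-free}

For $|\zeta|<1$ we always write $\eta=1-|\zeta|^2$. For any unitary $W$, the resolvent $G=(1-\zeta W)^{-1}$ satisfies
\begin{equation}\label{eq-ward}
G+G^*-1=\eta G^*G=\eta GG^*,\qquad \eta\|GA\|^2=\eta\|AG\|^2\le2\|AGA\|\quad(A=A^*).
\end{equation}
We put $\jx=1+|x|$, and $\|u\|_R$ is the norm of $u$ restricted to $\{|x|\le R\}$. Under the transform $\hat u(p)=\sum_xu(x)e^{-ip\cdot x}$, the operator $U$ becomes multiplication by a trigonometric polynomial $\hat U(p)$. The velocity in a direction $q$ is the Hermitian matrix $v_q=-i\hat U^*\,q\cdot\nabla\hat U$. We define thresholds by stratification, following G\'erard and Nier \cite{GN}.

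\begin{lemma}\label{lem-tau}
There is a finite set $\tau\subset\UU(1)$ with the following property. For $z_0\in\UU(1)\setminus\tau$ and $p_0\in\TT^d$ there is $q\in\ZZ^d\setminus\{0\}$ such that $\langle\xi,v_q(p_0)\xi\rangle>0$ for all nonzero $\xi\in\ker(\hat U(p_0)-z_0)$.
\end{lemma}

\begin{proof}
The sets $\{(p,z):\dim\ker(\hat U(p)-z)=j\}$, $1\le j\le L$, are semi-algebraic in the variables $e^{ip_1},\dots,e^{ip_d},z$. Each is a finite union of smooth semi-algebraic manifolds. On each manifold, the map $(p,z)\mapsto z$ has finitely many critical values, by the semi-algebraic Sard theorem \cite{BCR}. Let $\tau$ consist of all these values.

If the kernel is trivial, any $q$ works. Otherwise $(p_0,z_0)$ lies on one of the manifolds, and this manifold contains a smooth curve $(p(s),z_0e^{is})$ with $p(0)=p_0$. The orthogonal projection $\pi(s)$ onto the kernel is smooth along the curve, because its rank is constant. Differentiate $(\hat U(p(s))-z_0e^{is})\pi(s)=0$ at $s=0$ and multiply by $\pi=\pi(0)$ on the left. This gives $\pi v_q(p_0)\pi=\pi$ for $q=p'(0)$. Positivity is an open and homogeneous condition on $q$, so $q$ can be chosen in $\ZZ^d$.
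\end{proof}

From now on $I$ is a closed arc disjoint from $\tau$, and constants may depend on $I$.

\begin{lemma}\label{lem-free}
Let $\zeta=t\bar z$ with $z\in I$ and $t<1$ sufficiently close to $1$. Let $u\in\ell^2$, $g=(1-\zeta U)u$, and let $R\ge1$ be an integer. Then, with uniform constants $C,\kappa>0$:
\begin{enumerate}[{\rm (a)}]
\item $\|P_x(1-\zeta U)^{-1}P_y\|\le C$ for all $x,y$;
\item $\|u\|_R\le C\sqrt{R\eta}\,\|u\|+C\|\jx g\|$;
\item if $d=1$, then $\|e^{\kappa|x|}u\|_R\le Ce^{\kappa R}\sqrt\eta\,\|u\|+C\|e^{\kappa|x|}g\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, it suffices to prove (a) and (b) for $\zeta$ near $\bar z_0$, where $z_0\in I$ is fixed. Given $p_0$, take $q$ from Lemma~\ref{lem-tau}. We claim that
\begin{equation}\label{eq-hyp}
\|(1-\zeta\hat U(p+i\theta q))^{-1}\|\le C/\theta
\end{equation}
for $p$ near $p_0$, for $\zeta$ near $\bar z_0$ with $|\zeta|<1$, and for $0<\theta\le\delta$ with $\delta$ small.

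Let $\xi$ be a unit vector with $\|(1-\zeta\hat U(p+i\theta q))\xi\|\le\theta$. Then $\xi$ is close to $\ker(\hat U(p_0)-z_0)$, so $\langle\xi,v_q(p)\xi\rangle\ge c>0$. Since $\hat U(p+i\theta q)=\hat U(p)(1-\theta v_q(p))+O(\theta^2)$, we get $\|\hat U(p+i\theta q)\xi\|\le1-c\theta/2$. Hence $\|(1-\zeta\hat U(p+i\theta q))\xi\|\ge c\theta/2$, which proves \eqref{eq-hyp}.

Choose a finite smooth partition of unity on $\TT^d$ subordinate to these neighborhoods. Let $0\le\chi\le1$ be one of its members, viewed as a Fourier multiplier, with direction $q$. Put $G=(1-\zeta U)^{-1}$ and $F=\chi G$, and let $H_m$ project onto $\{x:q\cdot x=m\}$. The operator $\sum_jH_{j+m}FH_j$ has the symbol
$$\frac1{2\pi}\int_0^{2\pi}\chi(p+sq)\,\big(1-\zeta\hat U(p+sq)\big)^{-1}e^{ism}\,{\rm d}s .$$
Extend $\chi(p+sq)$ to $s+i\theta$ as $\sum_{j=0}^2\frac{(i\theta)^j}{j!}\partial_s^j\chi(p+sq)$, times a smooth cutoff which is $1$ near $\theta=0$ and vanishes for $\theta\ge\delta$. The $\bar\partial$-derivative of this extension is $O(\theta^2)$. By Stokes' theorem and \eqref{eq-hyp}, the symbol is bounded by $C\int_0^\delta\theta e^{-\theta m}{\rm d}\theta$. Thus
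\begin{equation}\label{eq-oneside}
\|H_mFH_j\|\le C(1+m-j)^{-2}\qquad(m\ge j).
\end{equation}
The operator $F+F^*-\chi=\eta\chi G^*G$ is positive, and its diagonal blocks are bounded by \eqref{eq-oneside}. So all its blocks are bounded. Using \eqref{eq-oneside} again, and $\chi^2\le\chi$, we obtain
\begin{equation}\label{eq-allblocks}
\|H_mFH_j\|\le C,\qquad\eta\|H_m\chi G^*\|^2\le C\qquad\text{for all }m,j .
\end{equation}
Summing over the partition of unity gives (a).

For (b) and $m\ge0$, use $\chi u=Fg$ to get
$$\|H_m\chi u\|\le C\sum_{j\ge m}\|H_jg\|+C\sum_{j<m}(1+m-j)^{-2}\|H_jg\| .$$
By the inequalities of Hardy and Young, the $\ell^2$ norm of the right side over $m\ge0$ is at most $C\|\jx g\|$. For $m<0$, use instead $\chi u=(\chi-F^*)g+\eta\chi G^*u$. The first term obeys the mirror image of the preceding estimate. The second has norm at most $C\sqrt\eta\|u\|$ on each hyperplane, by \eqref{eq-allblocks}. The ball $\{|x|\le R\}$ meets $O(R)$ hyperplanes, so (b) follows.

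For (c), let $a\le R-r$ and apply (b), centered at $a$, to $1_{[a,\infty)}u$:
$$\sum_{x=a}^R|u(x)|^2\le C(R-a)\eta\|u\|^2+C\sum_{|x-a|\le r}|u(x)|^2+C\sum_{x\ge a}(1+x-a)^2|g(x)|^2 .$$
Multiply by $e^{2\kappa a}$, where $0<\kappa\le1$, and sum over $a\le R-r$. Put $\Sigma=\sum_{x\le R}e^{2\kappa x}|u(x)|^2<\infty$. The left side is at least $c\kappa^{-1}\Sigma$, and the middle term on the right is at most $C\Sigma$, with $c,C$ independent of $\kappa$. For small $\kappa$ the middle term is absorbed, leaving
$$\Sigma\le C_\kappa\big(e^{2\kappa R}\eta\|u\|^2+\|e^{\kappa x}g\|^2\big).$$
Adding the reflected inequality proves (c).
\end{proof}

\section{Perturbation of periodic operators}\label{sec-pert}

We switch the perturbation on in finite classes $X_0,X_1,\dots$ which partition $\ZZ^d$. They are chosen so that, for the resolvent, each class behaves like a short piece of a one-dimensional system. This allows a moment argument in the spirit of \cite{KLS}.

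Let $Q_n$ project onto $X_n$. Let $U_n$ be $U_\omega$ with $D_x$ replaced by $1$ outside $X_0\cup\dots\cup X_{n-1}$, and let $\Ff_n$ be the $\sigma$-algebra generated by the $D_x$ which are retained.

Suppose that $W$ and $W'=(1+V)W$ are unitary, with $V=QVQ$ for a projection $Q$. Their resolvents satisfy $G'-G=G'V(G-1)$. Solving for $G'V$ gives, when $\|\Gamma V\|<1$,
\begin{equation}\label{eq-step}
G'-G=G\,V(1-\Gamma V)^{-1}(G-1),\qquad\Gamma=Q(G-1)Q .
\end{equation}

\subsection{Choice of the classes}

For $d=1$ take $X_n=\{n,-n\}$, $\lambda_n=1$ and $R_n=n$. As in \cite{GS}, we truncate the perturbation. Since $\sum_x\EE\|V_x\|^2<\infty$, there are numbers $\beta_n\to0$ with $\sum_x\PP(\|V_x\|>\beta_{|x|})<\infty$. For $|x|\ge m$, replace $D_x$ by $1$ on these events. This preserves independence and (H1), and the probability that anything changes tends to $0$ as $m\to\infty$. So we may assume $\|V_x\|\le\beta_n$ on $X_n$ for large $n$.

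For $d\ge2$ take $X_0=\{|x|\le1\}$. Split each $\Lambda_k$, $k\ge1$, into $\lceil2^k/k^2\rceil$ possibly empty classes, to be fixed in Lemma~\ref{lem-part}, and list them in order of increasing $k$. For a class $X_n$ of $\Lambda_k$ put $\lambda_n=k$, $R_n=2^k$ and $\beta_n=Ck^{-4}$, so that $\|V_x\|\le\beta_n$ on $X_n$.

Let $s_n=\max_{x\in X_n}\|\EE V_x\|$, with $s_n=0$ for an empty class. In every dimension,
\begin{equation}\label{eq-sum}
\sum_n\lambda_n^2s_n<\infty,\qquad\sup_n\lambda_n^4\beta_n<\infty,\qquad\lambda_n^2\beta_n\to0 .
\end{equation}

For the rest of this subsection $d\ge2$ and $k$ is large. Let $\tilde P_k$ project onto $\tilde\Lambda_k=\{2^{k-4}\le|x|<2^{k+4}\}$. Let $\Aa_k$ be the family of operators
$$P_x\ \ (x\in\tilde\Lambda_k),\qquad Q_n/\lambda_n\ \ (X_n\text{ a class in }\tilde\Lambda_k),\qquad2^{-k/2}\tilde P_k .$$
Let $U_{k,n}$ be $U_n$ with $D_x$ also replaced by $1$ outside $\tilde\Lambda_k$, so that $U_{k,0}=U$. For $z\in I$ put
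$$\zeta_k=(1-2^{-k})\bar z,\qquad G_{k,n}=(1-\zeta_kU_{k,n})^{-1}.$$
This resolvent has norm at most $2^k$ and is $4^k$-Lipschitz in $z$. In the next two proofs it therefore suffices to take $z$ in an $8^{-k}$-net of $I$.

\begin{lemma}\label{lem-part}
The classes can be chosen, deterministically, so that $\|AG_{k,0}B\|\le C$ for all large $k$, all $z\in I$ and all $A,B\in\Aa_k$.
\end{lemma}

\begin{proof}
Write $G=G_{k,0}$ and $R=2^k$. Apply Lemma~\ref{lem-free}(a) on a slightly larger arc. It shows that the spectral measures of $U$ at a site have bounded density near $I$, and hence
$$\|\,|G|^{1/2}P_x\|^2\le C\int_0^\pi\frac{{\rm d}\varphi}{\varphi+1/R}\le Ck .$$
Let $S$ be one of $|G|^{1/2}$, $P_yG$, $P_yG^*$, with $y\in\tilde\Lambda_k$. By this bound, Lemma~\ref{lem-free}(a) and \eqref{eq-ward}, we have $\|S\|^2\le CR$ and $\|SP_x\|^2\le Ck$.

Assign each site independently and uniformly to one of the classes of its shell. For a class in $\tilde\Lambda_k$,
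$$SQ_nS^*=\sum_x1_{\{x\in X_n\}}SP_xS^*$$
is a sum of independent positive operators of norm at most $Ck$, on a space of dimension $O(R^d)$. Its mean has norm at most $Ck^2$, and so its variance has norm at most $Ck^3$. By Proposition~\ref{prop-F}, for large $C_1$,
$$\PP(\|SQ_n\|^2>C_1k^2)\le CR^de^{-cC_1k}.$$
There are only polynomially many choices of $S,n,z$ in terms of $R$. By Borel--Cantelli, if $C_1$ is large, some assignment satisfies all the bounds $\|SQ_n\|^2\le C_1k^2$ for all large $k$. Fix such an assignment.

Since $G$ is normal, $G=|G|^{1/2}\Theta|G|^{1/2}$ with $\Theta$ unitary. We conclude that $\|Q_mGQ_n\|\le Ck^2$ and $\|P_yGQ_n\|+\|Q_nGP_y\|\le Ck$. Pairs of sites are covered by Lemma~\ref{lem-free}(a). The bounds involving $R^{-1/2}\tilde P_k$ follow from \eqref{eq-ward} and $\|G\|\le R$.
\end{proof}

The next lemma says that the randomness at distance $2^k$ is negligible for times of order $2^k$. Matrix concentration was used for related weak disorder estimates by Black, Drogin and Hern\'andez \cite{BDH}.

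\begin{lemma}\label{lem-scale}
Almost surely,
$$\lim_{k\to\infty}\ \sup_{z\in I,\ n\ge0}\ \max_{A,B\in\Aa_k}\|A(G_{k,n}-G_{k,0})B\|=0 .$$
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1$, $k$ and $z$. Stop all the processes $n\mapsto A(G_{k,n}-G_{k,0})B$ at the first time that one of them has norm greater than $\varepsilon$. They move only when $X_n$ is a class in $\tilde\Lambda_k$. Before the stopping time, \eqref{eq-step} and Lemma~\ref{lem-part} allow us to apply Proposition~\ref{prop-step}, conditionally on $\Ff_n$, with
$$a=AG_{k,n}Q_n,\qquad b=Q_n(G_{k,n}-1)B,\qquad\Gamma=Q_n(G_{k,n}-1)Q_n,\qquad\lambda=\lambda_n$$
and a deterministic constant $K$. So the increments have norm $O(k^{-2})$. The sum of the norms of their conditional means, and both predictable quadratic variations, are at most
$$C\sum_{X_n\subset\tilde\Lambda_k}\lambda_n^2s_n\le C\sum_{|j-k|\le4}\gamma_j=o(1/k).$$
For large $k$, stopping therefore forces the martingale part of some process to exceed $\varepsilon/2$ in norm. By Proposition~\ref{prop-F} and a union bound over $A$, $B$ and the net, this has probability at most $e^{Ck-k/\delta_k}$, where $0<\delta_k\to0$. Borel--Cantelli finishes the proof.
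\end{proof}

\subsection{Estimates on all scales}

For a closed arc $J\subset I$, call $\zeta$ \emph{$(n,J)$-admissible} if $\zeta=t\bar z$ with $z\in J$ and $1-1/R_n\le t<1$. For $u\in\ell^2$ and $g=(1-\zeta U_n)u$ define
\begin{align*}
d\ge2:&\quad w=1,&\Mm_n(u)&=\|u\|_{64R_n},&\Nn_n(u)&=\sqrt{R_n\eta}\,\|u\|+\|\jx g\|,\\
d=1:&\quad w=e^{\kappa|x|},&\Mm_n(u)&=\|wu\|_{n+r},&\Nn_n(u)&=e^{\kappa n}\sqrt\eta\,\|u\|+\|wg\| .
\end{align*}
Let $\vartheta$ be $1$ on $[0,1]$, $0$ on $[2,\infty)$ and linear in between. We use the spatial cutoffs
$$\chi_j(x)=\vartheta(2^{-j}|x|)-\vartheta(2^{1-j}|x|),\qquad\tilde\chi_j=\sum_{|i-j|\le2}\chi_i .$$
For large $j$, $\tilde\chi_j=1$ on the $r$-neighborhood of ${\rm supp}\,\chi_j$, and the $r$-neighborhood of ${\rm supp}\,\tilde\chi_j$ lies in $\tilde\Lambda_j$. The commutators of these cutoffs with $U$ and $U_n$ have norm $O(2^{-j})$. In this subsection, constants and the meaning of ``large $n$'' may depend on $\omega$.

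\begin{proposition}\label{prop-MN}
Almost surely there is a finite set $\Ee\subset I$ with the following property. For every closed arc $J\subset I\setminus\Ee$ there is $C$ such that $\Mm_n(u)\le C\Nn_n(u)$ for all large $n$, all $(n,J)$-admissible $\zeta$ and all $u\in\ell^2$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that there are $C$ and $R_*$ such that
\begin{equation}\label{eq-compact}
\Mm_n(u)\le C\Nn_n(u)+C\|u\|_{R_*}
\end{equation}
for large $n$ and $(n,I)$-admissible $\zeta$. Note that $(1-\zeta U)u=g+\zeta(U_n-U)u$.

Let $d=1$. Since $V_x\to0$, for every $\varepsilon>0$ there are $C_\varepsilon,R_\varepsilon$ with
$$\|w(U_n-U)u\|\le\varepsilon\Mm_n(u)+C_\varepsilon\|u\|_{R_\varepsilon}.$$
So \eqref{eq-compact} follows from Lemma~\ref{lem-free}(c).

Let $d\ge2$ and $R_n=2^k$. Given $\varepsilon>0$, choose $j_0$ so large that the supremum in Lemma~\ref{lem-scale} is at most $\varepsilon$ on all scales $j\ge j_0$. For $j_0\le j\le k+2$ we have $|\zeta-\zeta_j|\le4\cdot2^{-j}$. Put
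$$h_j=(1-\zeta_jU_n)\chi_ju=(1-\zeta_jU_{j,n})\chi_ju,\qquad m_j=\|\tilde P_j\jx g\|+\|\tilde P_ju\| .$$
Then $h_j$ is supported in $\tilde\Lambda_j$ and $\|h_j\|\le C2^{-j}m_j$. The vector $v_j=(\zeta/\zeta_j)(G_{j,n}-G_{j,0})h_j$ satisfies
$$\|\tilde P_jv_j\|\le C\varepsilon m_j,\qquad(1-\zeta_jU)v_j=\zeta(U_n-U)\chi_ju .$$
Multiply the last identity by $\tilde\chi_j$, which leaves its right side unchanged. This gives
$$\zeta(U_n-U)\chi_ju=(1-\zeta U)\tilde\chi_jv_j+y_j,\qquad y_j=\zeta[U,\tilde\chi_j]v_j+(\zeta-\zeta_j)\tilde\chi_jUv_j .$$
Here $y_j$ is supported in $\tilde\Lambda_j$ and $\|y_j\|\le C\varepsilon2^{-j}m_j$.

Let $v=\sum\tilde\chi_jv_j$ and $y=\sum y_j$, summed over $j_0\le j\le k+2$. The sets $\tilde\Lambda_j$ have bounded overlap, so
$$\|v\|+\|\jx y\|\le C\varepsilon\big(\Mm_n(u)+\Nn_n(u)\big),$$
where $C$ does not depend on $\varepsilon$ or $j_0$. The perturbation in $U_n$ is supported in $\{|x|<2^{k+1}\}$. Therefore
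$$(1-\zeta U)(u-v)=g+y+\zeta(U_n-U)\vartheta(2^{1-j_0}|x|)u .$$
Apply Lemma~\ref{lem-free}(b) to $u-v$ with $R=64R_n$, and use $R_n\eta\le2$. For small $\varepsilon$ the term $C\varepsilon\Mm_n(u)$ is absorbed. This proves \eqref{eq-compact} with $R_*=2^{j_0}$.

\emph{Step 2.} Let $\Ee$ be the set of $z\in I$ for which $U_\omega\psi=z\psi$ has a solution with $0<\|w\psi\|<\infty$. For such a $\psi$, apply \eqref{eq-compact} to $u=\vartheta(|x|/m)\psi$. Take $n$ so large that $U_nu=U_\omega u$ and $\Mm_n(u)=\|wu\|$, and let $\zeta\to\bar z$. Then $\eta\to0$, and $g$ tends to $-\bar z[U_\omega,\vartheta(|x|/m)]\psi$. The commutator has norm $O(1/m)$ and is supported in $m-r\le|x|\le2m+r$. So the limit of $\Nn_n(u)$ is at most $C\|1_{\{|x|\ge m-r\}}w\psi\|$.

Letting $m\to\infty$ gives $\|\psi\|\le C\|\psi\|_{R_*}$. No infinite orthonormal sequence can satisfy this inequality, so $\Ee$ is finite.

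\emph{Step 3.} Suppose the proposition fails for $J$. Then there are $n_i\to\infty$, admissible $\zeta^{(i)}$ and vectors $u_i$ with $\Mm_{n_i}(u_i)=1$ and $\Nn_{n_i}(u_i)\to0$. Along a subsequence, $\zeta^{(i)}\to\bar z$ with $z\in J$, and $u_i\to\psi$ pointwise. We have $\|w\psi\|\le1$ by Fatou's lemma, $\psi\ne0$ by \eqref{eq-compact}, and $U_\omega\psi=z\psi$ because the range is finite. Thus $z\in\Ee$, a contradiction.
\end{proof}

Fix a unit vector $f$ supported at one site, and put
$$G_n=(1-\zeta U_n)^{-1},\qquad Y_n=1+\eta\|G_nf\|^2=2\,{\rm Re}\langle f,G_nf\rangle .$$

\begin{lemma}\label{lem-apriori}
Almost surely, for every closed arc $J\subset I\setminus\Ee$ there is $K$ such that for all large $n$ and all $(n,J)$-admissible $\zeta$,
\begin{equation}\label{eq-apriori}
\|A(G_n-1)A\|\le K,\qquad\|A(G_n-1)f\|+\|AG_n^*f\|\le K\sqrt{Y_n}
\end{equation}
for $A=Q_n/\lambda_n$ and for $A=P_x$, $x\in X_n$. Moreover, for each large $n$, $Y_n$ is bounded on the set of $(n,J)$-admissible $\zeta$.
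\end{lemma}

\begin{proof}
Let $g=f$, or $g=Ah$ with $\|h\|=1$, and let $u=G_ng$. We claim that
\begin{equation}\label{eq-obs}
\|Au\|\le C(1+\sqrt\eta\,\|u\|).
\end{equation}
For $d=1$ this follows from $\|Au\|\le e^{-\kappa n}\Mm_n(u)$ and Proposition~\ref{prop-MN}.

For $d\ge2$ write $R=R_n=2^k$, $\chi=\tilde\chi_k$ and $\tilde G=G_{k,n}$. We have
$$(1-\zeta U_n)\chi=\chi\tilde G^{-1}+Z,\qquad\tilde G^{-1}\chi=\chi(1-\zeta U_n)+Z',$$
where $Z=\tilde P_kZ\tilde P_k$ and $Z'=\tilde P_kZ'\tilde P_k$ have norm $O(1/R)$. Also $\chi f=0$ and $\chi A=A$ for large $n$. By Lemmas~\ref{lem-part} and~\ref{lem-scale},
$$\|A\tilde G\chi g\|\le C,\qquad\|\tilde P_k\tilde G\chi g\|+\|A\tilde G\tilde P_k\|\le C\sqrt R .$$
The vector $u'=\chi\tilde G\chi g$ has norm at most $C\sqrt R$, and
$$(1-\zeta U_n)(u-u')=(1-\chi^2)g-Z\tilde G\chi g .$$
Hence $\Nn_n(u-u')\le C\sqrt R\,(1+\sqrt\eta\|u\|)$. By Proposition~\ref{prop-MN}, $\|\tilde P_ku\|$ obeys a bound of the same form. Inserting it in $Au=A\tilde G(\chi g+Z'u)$ proves \eqref{eq-obs}.

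For $g=Ah$, \eqref{eq-obs} and \eqref{eq-ward} give $\|AG_nA\|\le C(1+\|AG_nA\|^{1/2})$. So $\|AG_nA\|\le C$ and $\sqrt\eta\|G_nA\|\le C$. For $g=f$ we get $\|AG_nf\|\le C\sqrt{Y_n}$. The identity
$$AG_n^*f=Af-AG_nf+\eta(G_nA)^*G_nf$$
completes the proof of \eqref{eq-apriori}. Finally, Proposition~\ref{prop-MN} gives $Y_n\le2\Mm_n(G_nf)\le C_n\sqrt{Y_n}$, which is the last assertion.
\end{proof}

\subsection{The moment estimate}

\begin{proof}[Proof of Theorem~\ref{th-2}]
Fix a deterministic closed arc $J\subset I$ and positive integers $K,K',n_0$, with $K\lambda_n^2\beta_n\le\frac12$ for $n\ge n_0$. Let $\Omega'$ be the event that \eqref{eq-apriori} holds for all $n\ge n_0$ and all $(n,J)$-admissible $\zeta$, and that $Y_{n_0}\le K'$ for all $(n_0,J)$-admissible $\zeta$.

Let $N>n_0$, $z\in J$ and $\zeta=(1-1/R_N)\bar z$. This $\zeta$ is $(n,J)$-admissible for $n_0\le n\le N$. Let $O_n\in\Ff_n$ be the event that, for this $\zeta$, $Y_{n_0}\le K'$ and \eqref{eq-apriori} holds at the steps $n_0,\dots,n$. By \eqref{eq-step}, on $O_n$ we have $Y_{n+1}=Y_n(1+2\,{\rm Re}\,\Delta)$. Here $\Delta$ is as in Proposition~\ref{prop-step}, with
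$$a=Y_n^{-1/2}f^*G_nQ_n,\qquad b=Y_n^{-1/2}Q_n(G_n-1)f,\qquad\Gamma=Q_n(G_n-1)Q_n .$$
Condition on $\Ff_n$ and use $O_{n+1}\subset O_n$. That proposition then gives
$$\EE(1_{O_{n+1}}Y_{n+1}^2)\le(1+C\lambda_n^2s_n)\,\EE(1_{O_n}Y_n^2)$$
with a deterministic $C$. By \eqref{eq-sum}, $\EE(1_{\Omega'}Y_N^2)$ is bounded uniformly in $N$ and $z\in J$. Fubini's theorem and Fatou's lemma yield
$$\liminf_{N\to\infty}\int_JY_N^2\dl<\infty\qquad\text{almost surely on }\Omega' .$$

The $m$-th moment of the probability measure $(Y_N-1)\dl$ is $(1-1/R_N)^{|m|}\langle f,U_N^mf\rangle$. These measures therefore converge weakly to the spectral measure of $U_\omega$ at $f$. By weak compactness in $L^2$, the latter is a.c. in the interior of $J$, almost surely on $\Omega'$.

Now let $K,K',n_0$ vary, let $f$ run through the standard basis, and let $J$ run through the arcs with rational angles as endpoints. These are countably many choices. By Lemma~\ref{lem-apriori}, for almost every $\omega$, every $f$ and every such $J\subset I\setminus\Ee$, one of the events $\Omega'$ contains $\omega$. Hence the spectrum is almost surely purely a.c. in the interior of $I$, apart from the finite set $\Ee$. The interiors of countably many arcs $I$ cover $\UU(1)\setminus\tau$. This proves the first two assertions.

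In particular, both $U_\omega$ and $U$ (the case $D_x=1$) have purely a.c. spectrum outside a countable closed set. For such an operator, $\sigma_{ac}$ consists exactly of the points all of whose neighborhoods meet $\sigma_{ess}$ in an uncountable set. Since $U_\omega-U$ is compact, the essential spectra agree, and so do the a.c. spectra.
\end{proof}

\appendix
\section{Facts on random matrices}

We use Tropp's matrix version of Freedman's inequality \cite[Corollary~1.3]{Tr}.

\begin{proposition}\label{prop-F}
Let $M_n$ be a martingale of $d_1\times d_2$ matrices with $M_0=0$ and increments $\Delta_n=M_{n+1}-M_n$. Suppose that almost surely $\|\Delta_n\|\le b$, and that $\sum_n\EE(\Delta_n\Delta_n^*|\Ff_n)$ and $\sum_n\EE(\Delta_n^*\Delta_n|\Ff_n)$ have norm at most $v$. Then
$$\PP\Big(\sup_n\|M_n\|>t\Big)\le(d_1+d_2)\exp\Big(-\frac{t^2/2}{v+bt/3}\Big).$$
\end{proposition}

The second fact estimates the effect of switching on one class.

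\begin{proposition}\label{prop-step}
Let $X$ be finite and $V=\bigoplus_{x\in X}V_x$. Assume that the $V_x$ are independent and satisfy \eqref{eq-VV} and $\|V_x\|\le\beta$, and put $s=\max_x\|\EE V_x\|$. Let $a,b,\Gamma$ be deterministic, with
$$\|a\|,\|b\|\le K\lambda,\qquad\|\Gamma\|\le K\lambda^2,\qquad\|aP_x\|,\|P_xb\|,\|P_x\Gamma P_x\|\le K\quad(x\in X),$$
where $\lambda\ge1$, $\lambda^4\beta\le c_0$ and $K\lambda^2\beta\le\frac12$. Then $\Delta=aV(1-\Gamma V)^{-1}b$ satisfies
$$\|\Delta\|\le C\lambda^2\beta,\qquad\|\EE\Delta\|+\|\EE\Delta\Delta^*\|+\|\EE\Delta^*\Delta\|\le C\lambda^2s,$$
where $C$ depends only on $K$ and $c_0$.
\end{proposition}

\begin{proof}
Put $T=V(1-\Gamma V)^{-1}$. Then $\|T\|\le2\beta$, which gives the first bound.

Note that $s\le\beta$, and that $\EE VV^*=\EE V^*V\le2s$ by \eqref{eq-VV}. By Cauchy--Schwarz, $\|\EE(VSV)\|\le2sy$ for any random $S$ with $\|S\|\le y$. Write $T=V+V\Gamma V+V\Gamma T\Gamma V$. Since $\|\Gamma T\Gamma\|\le2K^2c_0$, the last term has mean $O(s)$. By independence,
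$$\EE(V\Gamma V)=(\EE V)\Gamma(\EE V)+\bigoplus_x\big(\EE(V_x\Gamma V_x)-(\EE V_x)\Gamma(\EE V_x)\big).$$
This has norm at most $K\lambda^2s^2+Cs\le Cs$. Hence $\|\EE T\|\le Cs$ and $\|\EE\Delta\|\le C\lambda^2s$.

For the second moments write $\Delta=\Delta_1+\Delta_2$, with $\Delta_1=aVb$ and $\Delta_2=aV\Gamma Tb$. Independence and $\|P_xb\|\le K$ give
$$\EE\Delta_1\Delta_1^*\le(\EE\Delta_1)(\EE\Delta_1)^*+K^2a\,\EE(VV^*)\,a^*\le C\lambda^4s^2+C\lambda^2s\le C\lambda^2s .$$
Since $\|\Gamma Tb\|\le2K^2\lambda^3\beta\le C$, we also have $\EE\Delta_2\Delta_2^*\le Ca\,\EE(VV^*)\,a^*\le C\lambda^2s$. This bounds $\EE\Delta\Delta^*$. The bound on $\EE\Delta^*\Delta$ follows in the same way from $T=V+T\Gamma V$.
\end{proof}

\end{document}
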